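# The Best of Three Worlds: Exact Risk, Consistency and Optional Stopping in Nested Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Pas and Grünwald showed that, for two nested exponential families, estimation after model selection by the switch criterion has worst-case risk $O((\log\log n)/n)$. We determine this risk up to an additive $O(1/n)$, for general smooth parametric models, and we prove the conjecture of Lauritzen and Cavanaugh that switching asymptotically agrees with the Hannan–Quinn criterion. We then characterize the monotone risk bounds that are compatible with strong consistency. For arbitrary criteria the frontier is $(2+o(1))(\log\log n)/n$ in standardized squared error. For criteria that ignore the order of the data it is given by an integral test, and switching attains every bound that passes this test. Finally, we construct an order-independent criterion that attains the same bounds and whose Type-I error is controlled under optional stopping, also when the null hypothesis is composite.

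## 1. Introduction

Suppose that $X_1,X_2,\dots$ are i.i.d., and that at each sample size $n$ we must choose between the nested models
$$\mathcal M_0=\{p_\mu\mid \mu\in M_0\}\qquad\text{and}\qquad \mathcal M_1=\{p_\mu\mid\mu\in M_1\},\tag{1.1}$$
and then estimate $\mu$ within the chosen model. Here $M_1\subseteq\mathbb R^m$ is open, and $M_0=M_1\cap H\neq\emptyset$ for an affine subspace $H$ of codimension $d\ge1$. The null model is a singleton if $d=m$ and composite otherwise.

Van der Pas and Grünwald (2018), henceforth PG, ask three things of a selection criterion: (a) a small worst-case risk of the final estimate, (b) consistency, and (c) a Type-I error bound that survives optional stopping. Yang (2005) showed that (b) is incompatible with the parametric rate $1/n$. The main theorem of PG states that, for exponential families, the strongly consistent switch criterion of Van Erven et al. (2012) has risk $O((\log\log n)/n)$ on compact sets. PG obtain (c) for a singleton null, and their simulations show that it can fail for a composite one.

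Theorem 1 replaces their upper bound by a formula that is exact up to $O(1/n)$, and it needs no exponential family structure. For their prior on switching times, with exponent $\kappa>1$, and standardized squared error loss, it gives
$$\sqrt{n\cdot\text{worst-case risk}}=\sqrt{2\kappa\log\log n}-\sqrt{\log\log\log n}+o(1).\tag{1.2}$$
The same analysis shows that switching agrees asymptotically with the criterion of Hannan and Quinn (1979) with constant $\kappa$, and with no other constant (Theorem 2). Such an agreement was conjectured by Lauritzen (2012) and Cavanaugh (2012). PG confirmed it at the level of rates and left the conjecture itself open.

We next ask whether any other criterion can do better. PG argue informally, from the law of the iterated logarithm, that the order $(\log\log n)/n$ is unavoidable. Iterated-logarithm lower bounds are known for the sample size of tests of power one (Farrell, 1964; Agrawal et al., 2025), for confidence sequences (Duchi and Haque, 2024), and for estimation at adversarial stopping times (Kirichenko and Grünwald, 2020). These concern other measures of performance. For the post-selection risk we find the sharp constant (Theorem 3) and, among order-independent criteria, a necessary and sufficient condition (Theorem 4). This condition has the form of the Kolmogorov–Erdős test (Erdős, 1942), whose connection with mixture martingales goes back to Robbins and Siegmund (1970) and was recently revisited by Balsubramani (2026). Here its necessity has to be proved for arbitrary symmetric decision rules, rather than for boundaries of a random walk.

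Finally, PG pose the problem of finding an order-independent method that has all three properties under a composite null. Theorem 5 solves it, with optimal risk. The construction combines two known devices: priors that accumulate at the null (Robbins and Siegmund, 1970; Howard et al., 2021), and minimization over the null (Wasserman et al., 2020; Ramdas et al., 2020). Kirichenko and Grünwald (2020) suggested, without proof, that such priors give the rate $(\log\log n)/n$ for a singleton null.

**Organization.** Section 2 recalls the switch criterion, and Section 3 describes the models and losses. Section 4 states the exact risk and the optimality results. Section 5 treats optional stopping and more than two models, and Section 6 discusses what remains open. The proofs are in the Appendix.

**Notations and Conventions.** We write $x^n=(x_1,\dots,x_n)$ and $\ell_n(\mu)=\log p_\mu(X^n)$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bar\Phi=1-\Phi$. The letter $K$ always denotes a compact subset of $M_1$, and $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$.

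A *criterion* $\delta$ is a sequence of decisions $\delta_n(X^n)\in\{0,1\}$. It is *order-independent* if each $\delta_n$ is a symmetric function. A *randomized* criterion may also use a random variable independent of the data. A criterion is *strongly consistent* if, for every $\mu\in M_1$, almost surely $\delta_n=\mathbf 1\{\mu\notin M_0\}$ for all large $n$. For $\mu\in M_0$ this says that
$$\mathrm{Err}_N(\delta,\mu):=\mathbb P_\mu(\delta_n=1\text{ for some }n\ge N)\longrightarrow0 .$$

## 2. Model Selection by Switching

Let $p_{B,0}$ and $p_{B,1}$ be the Bayes marginal densities under priors $\omega_0$ on $M_0$ and $\omega_1$ on $M_1$. We assume that both priors have continuous, strictly positive densities, with $\omega_0$ a point mass if $d=m$. Write $B_n=p_{B,1}(X^n)/p_{B,0}(X^n)$ and $B_0=1$.

The switch distribution predicts with $p_{B,0}$ before time $2^i$ and with $p_{B,1}$ from then on, where $i\ge0$ has prior probability $\pi_i$. With $t_i=2^i-1$, its likelihood ratio against $p_{B,0}$ is
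$$S_n=\sum_{i\ge0}\pi_i\,\frac{B_n}{B_{\min(t_i,n)}}.\tag{2.1}$$
Fix $\alpha\in(0,1]$. The switch criterion $\delta_{\rm sw}$ selects $\mathcal M_1$ when $S_n>1/\alpha$. The criterion of PG has $\alpha=1$.

We call $\pi$ *regular* if it is positive and nonincreasing, and $\inf_i\pi_{2i}/\pi_i>0$. This includes the priors $\pi_i\propto (i+1)^{-\kappa}$, $\kappa>1$, of PG. For regular $\pi$ put
$$\lambda_n=\log\frac1{\pi_{\lfloor\log_2n\rfloor}},\qquad c_n^2=2\lambda_n+d\log\lambda_n,\qquad \bar\pi_N=\sum_{i\ge\log_2N}\pi_i .\tag{2.2}$$
Regularity gives $\lambda_n\asymp\log\log n$ and $\bar\pi_{N^\epsilon}\asymp\bar\pi_N$ for every $\epsilon>0$. With $f(c):=c^de^{-c^2/2}$ we have $f(c_n)\asymp e^{-\lambda_n}$.

## 3. Risk of post-model selection estimators

### 3.1. Regular models and loss functions

We assume throughout that the following hold for every $K$.

1. The densities are positive and $\log p_\mu(x)$ is three times continuously differentiable in $\mu$. The envelope $F_K(x)=\max_{1\le j\le3}\sup_{\nu\in K}\|\nabla^j\log p_\nu(x)\|$ has moments of all orders under $\mathbb P_\mu$, bounded uniformly in $\mu\in K$.
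2. The score has mean zero. Its covariance $I(\mu)$ equals $-\mathbb E_\mu\nabla^2\log p_\mu(X)$, and is positive definite and locally Lipschitz.
3. For every $\epsilon>0$ there is an $a>0$ such that, for every $A$, uniformly in $\mu\in K$,
$$\mathbb P_\mu\Big(\sup_{\|\nu-\mu\|\ge\epsilon}\ell_n(\nu)>\ell_n(\mu)-an\Big)=O(n^{-A}).$$

These conditions hold for exponential families in any smooth parameterization. Condition 3 then follows from the local expansion in Lemma 1 and concavity in the natural parameter. The setting of PG is thus included, provided that the free coordinates have the same range in both models, as their projection onto $M_0$ requires.

Write $|x|_\mu^2=x^TI(\mu)x$. Let $\mathcal N_\mu$ be the $d$-dimensional space of vectors orthogonal to $H$ in this geometry, and put
$$b_n(\mu)=\sqrt n\,\min_{\nu\in H}|\nu-\mu|_\mu .$$

The loss $L(\mu,\nu)\ge0$ is continuous. Uniformly in $\mu\in K$, it is bounded away from zero for $\|\nu-\mu\|\ge\epsilon$, and it satisfies $L(\mu,\nu)=|\nu-\mu|_\mu^2+O(\|\nu-\mu\|^3)$ as $\nu\to\mu$. In exponential families this covers four of the five losses of PG: standardized squared error, twice the KL divergence, four times the Rényi divergence of order $1/2$, and four times the squared Hellinger distance. The fifth, plain squared error, is within constant factors of the first, so our rates apply to it as well.

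For $L_0(\mu)=\inf_{\nu\in M_0}L(\mu,\nu)$ these assumptions give
$$nL_0(\mu)=b_n(\mu)^2+O\big(b_n(\mu)^3/\sqrt n\big)\qquad\text{if }\mu\in K,\ b_n(\mu)\le n^{1/20}.\tag{3.1}$$

### 3.2. Worst-case risk

Given estimators $\breve\mu_0\in M_0$ and $\breve\mu_1\in M_1$, the normalized worst-case risk is
$$R_n(\delta,K)=n\sup_{\mu\in K}\mathbb E_\mu L(\mu,\breve\mu_{\delta_n}).$$
Whatever the estimators,
$$R_n(\delta,K)\ \ge\ Q_n(\delta,K):=n\sup_{\mu\in K}L_0(\mu)\,\mathbb P_\mu(\delta_n=0).\tag{3.2}$$
Our answers are expressed through the function
$$\Psi(c)=\max_{b\ge0}\,b^2\,\Phi(c-b).$$
It is the dominant part of the maximal risk of hard thresholding at level $c$, for which DasGupta and Johnstone (2014) give detailed expansions. We need only the following facts.

**Proposition 1.** *The function $\Psi$ is increasing, and the maximizer $b^*(c)$ is unique. As $c\to\infty$, with $u=c-b^*(c)$,*
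$$u\sim\sqrt{2\log c},\qquad\varphi(u)\sim 2/c,\qquad\Psi'(c)\sim2c,\qquad\sqrt{\Psi(c)}=c-\sqrt{2\log c}+o(1).$$

## 4. Main results

### 4.1. Sufficiently efficient estimators

Following PG, we ask that each estimator be nearly as good as the best element of its model.

**Definition 1.** The pair $(\breve\mu_0,\breve\mu_1)$ is *sufficiently efficient* if, uniformly over $\mu$ in each $K$,

- $\mathbb E_\mu L(\mu,\breve\mu_1)=O(1/n)$;
- $\mathbb E_\mu(L(\mu,\breve\mu_0)-n)_+=O(1/n)$;
- $\mathbb E_\mu L(\mu,\breve\mu_0)=L_0(\mu)+O(1/n)$ whenever $b_n(\mu)\le n^{1/20}$.

The last two conditions hold if $\breve\mu_0$ has excess risk $O(1/n)$ on compact sets. Sufficiently efficient estimators always exist: Appendix A shows that maximum likelihood over slowly growing compact sets qualifies.

### 4.2. The exact risk of the switch criterion

**Theorem 1.** *Let $\pi$ be regular. Then $\delta_{\rm sw}$ is strongly consistent, and $\mathrm{Err}_N(\delta_{\rm sw},\mu)=O(\bar\pi_N)$ for every $\mu\in M_0$. For sufficiently efficient estimators and every $K$ whose interior meets $M_0$,*
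$$R_n(\delta_{\rm sw},K)=\Psi(c_n)+O(1).$$
*The upper bound holds for every $K$, and the lower bound holds for all estimators.*

For $\pi_i\asymp i^{-\kappa}$, Proposition 1 turns this into (1.2). For $\pi_i\propto 1/((i+2)\log^2(i+2))$ it gives $R_n\sim2\log\log n$.

### 4.3. Switching and the Hannan–Quinn criterion

Let $\Lambda_n=\sup_{M_1}\ell_n-\sup_{M_0}\ell_n$. The Hannan–Quinn criterion $\delta_{{\rm HQ},\kappa}$ selects $\mathcal M_1$ when $\Lambda_n\ge\kappa\log\log n$. Any two consistent criteria agree asymptotically at a fixed $\mu$, so a meaningful comparison has to be uniform in $\mu$.

**Theorem 2.** *Let $\pi$ be regular with $\pi_i\asymp i^{-\kappa}$. For every $K$,*
$$\sup_{\mu\in K}\mathbb P_\mu\big(\delta_{{\rm sw},n}\ne\delta_{{\rm HQ},\kappa,n}\big)=O\Big(\frac{\log\log\log n}{\sqrt{\log\log n}}\Big).$$
*If the interior of $K$ meets $M_0$ and Hannan–Quinn is run with a positive constant $\kappa'\ne\kappa$, the supremum tends to $1$.*

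### 4.4. The smallest risk compatible with strong consistency

We say that a criterion *achieves* a sequence $(r_n)$ if it is strongly consistent and, with suitable estimators, $R_n(\delta,K)\le r_n$ for every $K$ and all $n\ge n_0(K)$.

**Theorem 3.** *Let $\mu_0\in M_0$ be an interior point of $K$. Let $\delta$ be any criterion, possibly randomized, combined with any estimators.*

*(a) If $\mathrm{Err}_N(\delta,\mu_0)\to0$, then $\max_{N\le n\le N^2}R_n(\delta,K)\ge(2-o(1))\log\log N$.*

*(b) A nondecreasing sequence $(r_n)$ is achieved by some, possibly randomized, criterion if and only if $\liminf r_n/\log\log n\ge2$.*

*(c) Let $\pi$ be regular with $\pi_i\asymp i^{-\kappa}$. If $\mathrm{Err}_N(\delta,\mu_0)=O((\log N)^{1-\kappa})$, then there is a constant $C$ such that, for all large $N$, some $n\in[N,N^2]$ has $R_n(\delta,K)\ge\Psi(c_n)-C$.*

By (c), no criterion that stops making errors as fast as switching does can improve on its risk by more than $O(1/n)$ at all large $n$. By (b), there is no lower bound beyond the leading term without some such restriction. Order-independence is a restriction under which the whole frontier can be found.

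**Theorem 4.** *For a nondecreasing sequence $z_n\ge1$ the following are equivalent.*

*(i) $\displaystyle\sum_n \frac{z_n^{\,d}\,e^{-z_n^2/2}}{n}<\infty$.*

*(ii) Some order-independent criterion achieves $(\Psi(z_n))$.*

*(iii) The switch criterion with some regular prior achieves $(\Psi(z_n))$.*

*In (ii) one can use the criterion $\delta_{\rm rob}$ of Section 5, at any level $\alpha$.*

Every nondecreasing bound $r_n\ge\Psi(1)$ is of the form $\Psi(z_n)$. As an example, $z_n^2=2\log\log n+a\log\log\log n$ passes the test exactly when $a>d+2$.

## 5. Robust null hypothesis tests

### 5.1. Robustness under a composite null

For $\nu\in M_0$, let $w_{\nu,i}$ be the uniform distribution on the $d$-dimensional ball $\{\nu+x: x\in\mathcal N_\nu,\ |x|_\nu\le2^{-i/2}\}$, with any mass outside $M_1$ discarded. Define
$$w_\nu=\frac12\,\omega_1+\frac12\sum_{i\ge0}\pi_iw_{\nu,i},\qquad E_n(\nu)=\int\frac{p_{\nu'}(X^n)}{p_\nu(X^n)}\,w_\nu(d\nu'),\qquad E_n=\inf_{\nu\in M_0}E_n(\nu).$$
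The infimum is universally measurable, which suffices here. The criterion $\delta_{\rm rob}$ selects $\mathcal M_1$ when $E_n>1/\alpha$. The balls are taken orthogonal to the null so that the threshold depends on $d$ rather than on $m$. The component $\omega_1$ rules out null points far from the data.

**Theorem 5.** *Let $\pi$ be regular. The criterion $\delta_{\rm rob}$ is order-independent and has the following properties.*

*(a) For sufficiently efficient estimators and every $K$, $R_n(\delta_{\rm rob},K)\le\Psi(c_n)+O(1)$. Its power tends to $1$ along any sequence $\mu^{(n)}\in K$ with $b_n(\mu^{(n)})-c_n\to\infty$.*

*(b) It is strongly consistent, and $\mathrm{Err}_N(\delta_{\rm rob},\mu)=O(\bar\pi_N)$ for every $\mu\in M_0$.*

*(c) For every $\mu\in M_0$ and every $\alpha\in(0,1]$, $\ \mathbb P_\mu(E_n\ge1/\alpha\text{ for some }n)\le\alpha$.*

Part (c) involves neither asymptotics nor compactness. Thus $1/E_n$ defines a robust null hypothesis test in the full sense of PG.

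### 5.2. More than two models

Take a finite family of affine sections of $M_1$ that contains $M_1$ and at least one proper section, and is closed under nonempty intersections. Compute $E_n$ for each proper section, and set it to $0$ for $M_1$. Select a model of least dimension among those with $E_n\le1/\alpha$.

**Corollary 1.** *Take $\pi_i\propto1/((i+2)\log^2(i+2))$ and sufficiently efficient estimators in each model. Almost surely, this rule eventually selects the smallest model containing $\mu$. The probability that it ever selects a model of larger dimension is at most $\alpha$. Its normalized worst-case risk on any $K$ is at most $(2+o(1))\log\log n$, and no strongly consistent rule has a smaller constant for all $K$.*

## 6. Discussion and Future Work

**In what sense is switching optimal?** Theorems 1 and 4 show that the choice of a prior on switching times is the choice of a point on the frontier. Indeed, the summability of $\pi$ is the integral test, because $f(c_n)\asymp\pi_{\lfloor\log_2n\rfloor}$. The factor $c^d$ arises because the best moment to switch is about $n/c_n^2$, at a cost of $d\log c_n$ in log-likelihood. The criterion $\delta_{\rm rob}$ shows that order-independence and robustness cost at most $O(1/n)$ in risk relative to switching.

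**Limitations.** Like those of PG, our risk bounds are uniform only over compact sets. Since $\log\log n$ is small in practice, the $O(1)$ terms may matter at realistic sample sizes. For more than two models we determine only the leading constant, and we do not analyze distributions that switch several times. Infinitely many models and fixed-design regression are not covered.

## Appendix A. Properties of Regular Models

**Additional Notation.** The true parameter is $\mu\in K$. Constants $C$ may change from line to line but do not depend on $\mu\in K$ or on the sample size, which is taken to be large. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$, uniformly on $K$.

We use the inner product given by $I(\mu)$, and write $x^\perp$ for the projection of $x$ onto $\mathcal N_\mu$. Put $v=(\mu-\nu)^\perp$, which is the same for all $\nu\in H$, and
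$$G_n=\frac1{\sqrt n}\sum_{j\le n}I(\mu)^{-1}\nabla\log p_\mu(X_j),\qquad Z_n=\sqrt n\,v+G_n^\perp,\qquad b=b_n(\mu)=\sqrt n\,|v|.$$
In this geometry the summands of $G_n$ are centred with identity covariance. We call $\mu$ *near* if $b\le n^{1/20}$, and *far* otherwise. A point that is near at time $n$ is near at all earlier times.

**Lemma 1.** *Let $D_n(h)=\ell_n(\mu+h/\sqrt n)-\ell_n(\mu)$. W.o.p., $|G_n|\le n^{1/100}$ and*
$$D_n(h)=\tfrac12|G_n|^2-\tfrac12|h-G_n|^2+O(n^{-1/5})\qquad\text{for }|h|\le n^{1/10},\tag{A.1}$$
$$D_n(h)\le-\tfrac14\min(|h|^2,n^{1/5})\qquad\text{for }|h|\ge n^{1/20}.\tag{A.2}$$
*On the same event, $p_{B,1}(X^n)/p_\mu(X^n)\asymp n^{-m/2}e^{|G_n|^2/2}$, and*
$$\Lambda_n=\tfrac12|Z_n|^2+o(1),\qquad B_n\asymp n^{-d/2}e^{|Z_n|^2/2}\qquad\text{if $\mu$ is near},\tag{A.3}$$
$$\min(\Lambda_n,\log B_n)\ge n^{1/10}/5\qquad\text{if $\mu$ is far}.\tag{A.4}$$

*Proof.* Let $F$ be the envelope of a compact neighbourhood of $K$. By the inequalities of Rosenthal and Markov, w.o.p. we have $|G_n|\le n^{1/100}$, $\|n^{-1}\nabla^2\ell_n(\mu)+I(\mu)\|\le n^{-49/100}$ and $\sum_{j\le n}F(X_j)\le Cn$. For $|h|\le\epsilon\sqrt n$, Taylor's theorem gives
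$$D_n(h)=\langle h,G_n\rangle-\tfrac12|h|^2+O\big(n^{-49/100}|h|^2+n^{-1/2}|h|^3\big).$$
This yields (A.1) and, if $\epsilon$ is small, (A.2) for $|h|\le\epsilon\sqrt n$. Condition 3 covers larger $h$.

The null corresponds to the affine space $\sqrt n(H-\mu)$, whose distance from $G_n$ is $|Z_n|$. If $\mu$ is near, the closest point of this space to $G_n$ has norm at most $2n^{1/20}$. Maximize or integrate (A.1) over $\mathbb R^m$ and over this space. By (A.2) the region $|h|>n^{1/10}$ is negligible, and the prior densities are locally bounded above and below. This gives the estimate of $p_{B,1}$ and (A.3). If $\mu$ is far, (A.2) applies to every null point, which gives (A.4). ∎

**Lemma 2.** *With probability $1-O(1/T)$, $\ \max_{t\le T}1/B_t\le CT^{2m+1}$.*

*Proof.* By Ville's inequality, $p_{B,0}(X^t)\le Tp_\mu(X^t)$ for all $t$, with probability at least $1-1/T$. By Markov's inequality, $\sum_{j\le T}F(X_j)\le T^2$ with probability $1-O(1/T)$. In that case $\ell_t(\nu)\ge\ell_t(\mu)-1$ whenever $t\le T$ and $\|\nu-\mu\|\le T^{-2}$. Hence $p_{B,1}(X^t)\ge T^{-2m}p_\mu(X^t)/C$. ∎

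From now on $\epsilon=1/(16m+8)$, so that the bound of Lemma 2 equals $Cn^{1/8}$ when $T=n^\epsilon$.

**Existence of sufficiently efficient estimators.** Choose increasing compact sets $K_n$ that eventually contain every $K$, growing so slowly that $L\le n$ on $K_n\times K_n$ for large $n$. Let $\breve\mu_k=\mu+h_k/\sqrt n$ maximize the likelihood over $K_n\cap M_k$.

By Lemma 1, w.o.p. $|h_1-G_n|\le1$. For near $\mu$, w.o.p. $h_0$ is within distance $1$ of the projection of $G_n$ onto $\sqrt n(H-\mu)$, so that $|h_0|^2\le b^2+(1+|G_n|)^2$. On these events $nL(\mu,\breve\mu_k)=|h_k|^2+O(1)$, and off them $L\le n$. Definition 1 now follows from (3.1) and $\mathbb E|G_n|^2=m$.

## Appendix B. Preparation for the Proofs: Gaussian Approximation

**Proof of Proposition 1.** The objective is strictly log-concave, so the maximizer $b$ is unique. It solves $\varphi(u)/\Phi(u)=2/b$, and it is smooth in $c$. Since $b^2\ge\Psi(c)\ge c^2/2$, we get $b\to\infty$ and hence $u\to\infty$. Thus $\varphi(u)\sim2/b$, which gives $b\sim c$ and $u=\sqrt{2\log c}+o(1)$. By the envelope theorem, $\Psi'(c)=b^2\varphi(u)=2b\Phi(u)\sim2c$. Finally, $\sqrt{\Psi(c)}=b\sqrt{\Phi(u)}=b-O(b\varphi(u)/u)=b-o(1)$. ∎

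We use the coupling of Yurinskii (1977), in the form given by Pollard (2002, Chapter 10). Let $S$ be a sum of independent centred vectors in $\mathbb R^m$ whose third absolute moments sum to $\beta$. Let $\eta>0$ and $B=m\beta/\eta^3$. Then on an extended probability space there is a centred Gaussian vector $S'$ with the covariance of $S$ such that $\mathbb P(|S-S'|>3\eta)\le CB(1+|\log B|)$.

**Lemma 3.** *Let $T\le n_1<\dots<n_k$ with $k\le(\log T)^3$. On an extended space there is a standard Brownian motion $W$ such that, with probability $1-O(T^{-1/7})$,*
$$|G_{n_j}-W_{n_j}/\sqrt{n_j}|\le T^{-1/11}\qquad\text{for all }j.$$

*Proof.* Couple the independent increments $\sqrt{n_j}\,G_{n_j}-\sqrt{n_{j-1}}\,G_{n_{j-1}}$ separately, with $n_0=0$ and $\eta=n_j^{2/5}$. The failure probabilities sum to $O(kT^{-1/5}\log T)$. When all couplings succeed, each normalized error is at most $3kT^{-1/10}$. ∎

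We write $\tilde Z_t=\sqrt t\,v+W_t^\perp/\sqrt t$. Suppose that $b=O(\log n)$ and $T\ge n/\log n$. Then replacing $Z_t$ by $\tilde Z_t$ at the chosen times $t\le n$ changes each $|Z_t|^2$ by at most $1$, outside an event of probability $O(n^{-1/8})$. Lemma 3 also gives
$$\mathbb P_\mu\big(|G_N|^2>\tfrac14\log N\big)=O(N^{-1/10}).\tag{B.1}$$

In the next lemma and in Appendices C and D, $c=c_n$ and $\lambda=\lambda_n$. We let $\tau$ be the largest $t_i\le n/c^2$, so that $s:=\tau/n\in[1/(3c^2),1/c^2]$.

**Lemma 4.** *Suppose that, w.o.p., $\delta_n=1$ for far $\mu$, while for near $\mu$*
$$\delta_n=0\quad\Longrightarrow\quad|Z_n|^2\le c^2+|Z_\tau|^2+C.\tag{B.2}$$
*Then $R_n(\delta,K)\le\Psi(c)+O(1)$ for sufficiently efficient estimators. Moreover, $\mathbb P_\mu(\delta_n=0)\le C/b^2$ for near $\mu$ with $b>4c$.*

*Proof.* By Definition 1, the normalized risk at a far $\mu$ is at most $n^2\mathbb P_\mu(\delta_n=0)+O(1)=O(1)$. By Definition 1 and (3.1), at a near $\mu$ it is at most $b^2\mathbb P_\mu(\delta_n=0)+O(1)$.

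Suppose first that $b>4c$. Then (B.2) gives $b-|G_n|\le c+b/c+|G_\tau|+C$, so that $|G_n|+|G_\tau|\ge b/2$. By Chebyshev's inequality this has probability at most $C/b^2$.

Now let $0<b\le4c$ and $\xi=v/|v|$, and pass to the Gaussian variables. We have
$$\langle\xi,\tilde Z_n\rangle=\sqrt s\,\langle\xi,\tilde Z_\tau\rangle+\sqrt{1-s}\,\zeta,$$
where $\zeta\sim N(\sqrt{1-s}\,b,1)$ is independent of $\tilde Z_\tau$. Since $s\le c^{-2}$, (B.2) implies $\zeta\le c+V/c$, with $V=C(1+|\tilde Z_\tau|^2)$. Conditioning on $\tilde Z_\tau$ and using the definition of $\Psi$,
$$b^2\,\mathbb P_\mu(\delta_n=0)\le(1-s)^{-1}\,\mathbb E\,\Psi(c+V/c)+o(1).$$
The mean of $\tilde Z_\tau$ has norm at most $4$, so $\mathbb EV^2\le C$. Proposition 1 gives $\Psi(c+x)\le\Psi(c)+C(cx+x^2)$ for $x\ge0$, and $s\Psi(c)=O(1)$. The right-hand side is therefore at most $\Psi(c)+O(1)$. ∎

## Appendix C. Proofs of Theorems 1 and 2

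**Proof Idea.** By (A.3), the term of $S_n$ that switches after $t$ observations is of order $e^{-\lambda}(t/n)^{d/2}e^{(|Z_n|^2-|Z_t|^2)/2}$. At the critical distance $b\approx c$ we have $|Z_t|^2\approx c^2t/n$, so the terms with $t\asymp n/c^2$ dominate. Switching therefore compares $|Z_n|$ with $c$, up to a random perturbation of order $1/c$. Since $\Psi'(c)\sim2c$, such a perturbation changes the normalized risk by $O(1)$.

### Proof of Theorem 1

**Stage 1: upper bound.** For far $\mu$, w.o.p. $S_n\ge\pi_0B_n>1/\alpha$, by (A.4). For near $\mu$, keep only the term with $t_i=\tau$. Its prior weight is at least $e^{-\lambda}$, so by (A.3), w.o.p.,
$$S_n\ge C^{-1}e^{-\lambda}c^{-d}e^{(|Z_n|^2-|Z_\tau|^2)/2}\ge C^{-1}e^{(|Z_n|^2-|Z_\tau|^2-c^2)/2}.$$
This is (B.2), and Lemma 4 applies.

**Stage 2: lower bound.** Let $\mu$ be near, and split (2.1) into three parts.

- The terms with $t_i\ge n$ sum to $o(1)$.
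- By Lemma 2 and (A.3), the terms with $t_i<n^\epsilon$ sum to at most $Cn^{-3/8}e^{|Z_n|^2/2}$, with probability $1-O(n^{-\epsilon})$.
- For the remaining terms, (A.3) applies at time $t_i$, and regularity gives $\pi_i\le Ce^{-\lambda}\le Cf(c)$.

The terms with $n^\epsilon\le t_i\le n/c^2$ are bounded by a geometric series. We conclude that, with probability $1-O(n^{-\epsilon})$,
$$\delta_{{\rm sw},n}=1\quad\Longrightarrow\quad CYe^{(|Z_n|^2-c^2)/2}\ge1,\tag{C.1}$$
where
$$Y=1+\sum_{n/c^2<t_i<n}(c^2t_i/n)^{d/2}e^{-|Z_{t_i}|^2/2}\le Cc^d .$$

Choose $\mu\in K$ with $b=b^*(c)$, put $u=c-b$, and pass to the Gaussian variables. For $t<n$ we have $\tilde Z_t=\sqrt{t/n}\,\tilde Z_n+\sqrt{1-t/n}\,U_t$, with $U_t$ standard normal and independent of $\tilde Z_n$. Therefore
$$\mathbb E\big[e^{-|\tilde Z_t|^2/2}\mid\tilde Z_n\big]\le e^{-t|\tilde Z_n|^2/(4n)}.$$
Summing over the dyadic times gives $\mathbb E[Y\mid\tilde Z_n]\le C$ when $|\tilde Z_n|\ge c/2$. When $|\tilde Z_n|<c/2$, the inequality in (C.1) cannot hold. By the conditional Markov inequality,
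$$\mathbb P_\mu(\delta_{{\rm sw},n}=1)\le\mathbb E\min\{1,Ce^{(|\tilde Z_n|^2-c^2)/2}\}+O(n^{-\epsilon})=\mathbb P(\zeta^2\ge c^2-V)+O(n^{-\epsilon}).$$
Here $\zeta\sim N(b,1)$, and $V=2\log C+2\mathcal E+\chi^2_{d-1}$ is independent of $\zeta$, with $\mathcal E$ standard exponential and independent of the $\chi^2$ variable.

The last event implies $|\zeta|\ge c-V/c$. The negative tail has probability $O(c^{-2})$. For the positive tail, use $u/c\to0$ and $\varphi(u)\sim2/c$:
$$\mathbb E\,\bar\Phi(u-V/c)\le\bar\Phi(u)+\varphi(u)\,\mathbb E\big[(V/c)e^{uV/c}\big]=\bar\Phi(u)+O(c^{-2}).$$
By (3.1) and (3.2), $R_n\ge b^2\Phi(u)-O(1)=\Psi(c)-O(1)$.

**Stage 3: consistency.** A fixed $\mu\notin M_0$ is far for large $n$, so Stage 1 and the Borel–Cantelli lemma show that eventually $\delta_{{\rm sw},n}=1$.

Let $\mu\in M_0$. Let $\tilde B_n$ be the average of $p_\nu(X^n)/p_\mu(X^n)$ over $\nu$ in a small fixed ball around $\mu$ in $\mu+\mathcal N_\mu$. This is a positive $\mathbb P_\mu$-martingale. Integrating (A.1) and (A.2) gives $\tilde B_n\asymp n^{-d/2}e^{|Z_n|^2/2}\asymp B_n$ w.o.p. Together with Lemma 2, this shows that with probability $1-O(N^{-\epsilon})$, for all $n\ge N$,
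$$S_n\le CN^{1/8}\tilde B_n+C\sum_{t_i\ge N^\epsilon}\pi_i\,\frac{\tilde B_n}{\tilde B_{\min(t_i,n)}}.$$
The sum is a nonnegative martingale with mean $O(\bar\pi_N)$. By (B.1), $N^{1/8}\tilde B_N\le CN^{-1/4}$ with probability $1-O(N^{-1/10})$. Apply Ville's inequality to the sum, and conditionally on $X^N$ to the first term. This gives $\mathrm{Err}_N=O(\bar\pi_N+N^{-\epsilon})=O(\bar\pi_N)$. ∎

### Proof of Theorem 2

Here $\lambda=\kappa\log\log n+O(1)$. By (A.3) and (A.4), the Hannan–Quinn criterion also satisfies the hypothesis of Lemma 4. So if $b>4c$, both criteria select $\mathcal M_1$ with probability $1-O(c^{-2})$.

Let $b\le4c$. By (C.1) and (A.3), selection of $\mathcal M_1$ by either criterion implies $|Z_n|^2\ge c^2-C\log c$, outside an event of probability $O(n^{-\epsilon})$. By Lemma 3, $|Z_\tau|^2\le C\log c$ with probability $1-O(1/c)$. In view of (B.2), and apart from these exceptional events, disagreement forces
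$$\big||\tilde Z_n|-c\big|\le C(\log c)/c.$$
The density of $|\tilde Z_n|$ is a Poisson mixture of central chi densities, so it is bounded uniformly in $b$. This proves the first claim.

For the second claim, take $b^2=(\kappa+\kappa')\log\log n$. Then $|Z_n|^2=b^2+O_P(b)$ and $|Z_\tau|=O_P(1)$. With probability tending to one, $|Z_n|^2$ lies between the two thresholds, at distance of order $\log\log n$ from each. By (B.2), (C.1) and (A.3), the criteria then disagree. ∎

## Appendix D. Proofs of Theorem 5 and Corollary 1

### Proof of Theorem 5

Order-independence is clear from the definition.

**(c)** For $\mu\in M_0$ we have $E_n\le E_n(\mu)$, and $E_n(\mu)$ is a nonnegative $\mathbb P_\mu$-martingale with mean at most $1$. Ville's inequality gives the claim.

**(a)** Work on the event of Lemma 1, and write $\nu=\mu+h/\sqrt n$ for a point of $M_0$. If $|h|>n^{1/20}$, the component $\omega_1$ and (A.2) give
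$$E_n(\nu)\ge C^{-1}n^{-m/2}e^{n^{1/10}/4}>2/\alpha.$$
In particular, $\delta_{{\rm rob},n}=1$ if $\mu$ is far.

Now let $|h|\le n^{1/20}$, so that $I(\nu)-I(\mu)=O(n^{-9/20})$. Then $|x-x^\perp|\le Cn^{-9/20}|x|$ for all $x\in\mathcal N_\nu$. Also $(G_n-h)^\perp=Z_n$ and $|Z_n|\le2n^{1/20}$. For $x\in\mathcal N_\nu$ with $|x|=O(n^{1/20})$, (A.1) gives
$$\ell_n(\nu+x/\sqrt n)-\ell_n(\nu)=\langle x,G_n-h\rangle-\tfrac12|x|^2+o(1)=\tfrac12|Z_n|^2-\tfrac12|x^\perp-Z_n|^2+o(1).$$
The set $\{x\in\mathcal N_\nu:|x^\perp-Z_n|\le1\}$ has volume of order $1$, and on it $|x|_\nu\le2(1+|Z_n|)$. Choose $i$ with
$$2(1+|Z_n|)\le\sqrt n\,2^{-i/2}\le4(1+|Z_n|).$$
Then $0\le i\le\log_2n$, so $\pi_i\ge e^{-\lambda}$. Integrating over the above set with respect to $w_{\nu,i}$ gives, uniformly in $\nu$,
$$E_n(\nu)\ge C^{-1}e^{-\lambda}(1+|Z_n|)^{-d}e^{|Z_n|^2/2}.$$
Since $e^{-\lambda}\asymp c^de^{-c^2/2}$, it follows that w.o.p.
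$$\delta_{{\rm rob},n}=0\quad\Longrightarrow\quad\mu\text{ is near and }|Z_n|^2\le c^2+C.\tag{D.1}$$
Lemma 4 gives the risk bound. The power statement follows from (D.1) and $|Z_n|\ge b-|G_n|$.

**(b)** For $\mu\notin M_0$, use (D.1) and the Borel–Cantelli lemma. For $\mu\in M_0$, Ville's inequality started at time $N$ gives $\mathrm{Err}_N\le\mathbb E_\mu\min\{1,E_N(\mu)\}$.

The components of $E_N(\mu)$ with $i\ge\frac14\log_2N$ have total mean $O(\bar\pi_N)$. Each remaining $w_{\mu,i}$ has density at most $CN^{d/8}$ on $\mu+\mathcal N_\mu$. By Lemma 1, these components and $\omega_1$ together contribute at most $CN^{-3/8}e^{|G_N|^2/2}$ w.o.p. By (B.1), this is at most $CN^{-1/4}$ with probability $1-O(N^{-1/10})$. Hence $\mathrm{Err}_N=O(\bar\pi_N)$. ∎

### Proof of Corollary 1

Every other model containing $\mu$ has larger dimension than the smallest one. The first two claims therefore follow from Theorem 5(b) and (c).

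Let $b^{(j)}$ be $b_n(\mu)$ computed for model $j$, and let $\hat\jmath$ be the selected model. By (D.1), w.o.p. $b^{(\hat\jmath)}\le(1+o(1))\sqrt{2\lambda}+|G_n|$. As in Lemma 4, the normalized risk is at most $\mathbb E(b^{(\hat\jmath)})^2+O(1)$, which is at most $(2+o(1))\log\log n$.

For the lower bound, take as $M_0$ a minimal member of the family, and let $\delta_n$ indicate that another model is selected. The risk is then at least $Q_n(\delta,K)$, and the proof of Theorem 3(a) below bounds $Q_n$ from below. ∎

## Appendix E. Proofs of Theorems 3 and 4

**Proof Idea.** A small risk forces some power against every alternative just inside the threshold, at every time and in every direction. We transfer this power to the null by truncated likelihood ratios, and apply the second moment method. The grid spacings, $c^{-2}$ in logarithmic time and $c^{-1}$ in direction, are the familiar ones from the theory of Gaussian extremes.

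Fix $\mu_0\in M_0$ in the interior of $K$, and a constant $A$. Write $\mathbb P=\mathbb P_{\mu_0}$ and $Q_n=Q_n(\delta,K)$, and use the geometry at $\mu_0$. Given $b$ and $y$, associate with each pair $a=(n,\xi)$, where $\xi\in\mathcal N_{\mu_0}$ is a unit vector, the variables
$$\zeta_a=\langle\xi,W_n\rangle/\sqrt n,\qquad V_a=e^{b\zeta_a-b^2/2}\,\mathbf 1\{\zeta_a\le y\}.$$
For $n\le n'$, the correlation of $\zeta_a$ and $\zeta_{a'}$ is $\varrho=\langle\xi,\xi'\rangle\sqrt{n/n'}$. Dropping the indicators gives
$$\mathbb EV_aV_{a'}\le e^{\varrho b^2}.\tag{E.1}$$

**Lemma 5.** *Let $N$ be large and $1\le b^2\le A\log\log N$. Let $\mathcal A$ be a set of at most $(\log N)^3$ pairs $(n,\xi)$, each with $n\ge N$ and $Q_n\le r$. If $q:=1-r/b^2-\bar\Phi(y-b)-N^{-1/20}$ is positive, then*
$$\mathbb P\big(\delta_n=1\text{ for some }(n,\xi)\in\mathcal A\big)\ge\frac{q^2|\mathcal A|}{\max_a\sum_{a'}\mathbb EV_aV_{a'}}.$$

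*Proof.* Let $\mu_a=\mu_0+b\xi/\sqrt n$. By (3.1) and the Lipschitz continuity of $I$, $nL_0(\mu_a)=b^2(1+O(b/\sqrt n))$. Hence
$$\mathbb P_{\mu_a}(\delta_n=0)\le r/b^2+O(N^{-1/3}).$$

Couple all times in $\mathcal A$ by Lemma 3. Put $\mathcal L=p_{\mu_a}(X^n)/p_{\mu_0}(X^n)$ and $\tilde{\mathcal L}=e^{b\zeta_a-b^2/2}$. By (A.1), $|\log\mathcal L-\log\tilde{\mathcal L}|\le N^{-1/12}$ outside an event of probability $O(N^{-1/7})$. Since $\mathbb E\tilde{\mathcal L}^2=e^{b^2}\le(\log N)^A$, the Cauchy–Schwarz inequality gives $\mathbb E(\tilde{\mathcal L}-\mathcal L)_+=O(N^{-1/15})$. Therefore
$$\mathbb E[V_a\mathbf 1\{\delta_n=1\}]\ge1-\mathbb E[\mathcal L\mathbf 1\{\delta_n=0\}]-\mathbb E(\tilde{\mathcal L}-\mathcal L)_+-\mathbb E[\tilde{\mathcal L}\mathbf 1\{\zeta_a>y\}]\ge q.$$

Let $D$ be the event in the statement. Summing over $a$,
$$q|\mathcal A|\le\mathbb E\Big[\mathbf 1_D\sum_aV_a\Big]\le\mathbb P(D)^{1/2}\Big(|\mathcal A|\max_a\sum_{a'}\mathbb EV_aV_{a'}\Big)^{1/2}.\qquad∎$$

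**Lemma 6.** *There are constants $c_0$ and $C$, depending only on $d$, such that the following holds for large $N$. Let $c\ge c_0$ and $c^2\le A\log\log N$, and let $l$ be an integer with $1\le l\le\log_2N$. If $Q_n\le\Psi(c)$ for all $n\in[N,2^lN)$, then*
$$\mathbb P\big(\delta_n=1\text{ for some }n\in[N,2^lN)\big)\ge C^{-1}\min\{l\,f(c),\,c^{-4}\}.$$

*Proof.* Take $b=b^*(c)$, $u=c-b$, $y=c+1/c$ and $r=\Psi(c)$. By Proposition 1,
$$q=\Phi(u+1/c)-\Phi(u)-N^{-1/20}\ge c^{-2}.$$
Let $\mathcal A$ consist of the pairs $(n_j,\xi)$, where $n_j=\lceil Ne^{j/c^2}\rceil$ for $0\le j\le lc^2/2$, and $\xi$ runs through a maximal $1/c$-separated subset of the unit sphere of $\mathcal N_{\mu_0}$. Then $|\mathcal A|\asymp lc^{d+1}$.

Put $J=c^{-3}e^{c^2/2}$. We fix $a$ and bound $\sum_{a'}\mathbb EV_aV_{a'}$ in three ranges of $\varrho$.

*Case 1: $\varrho\ge1/4$.* The variable $\sigma=(\zeta_a+\zeta_{a'})/2$ is centred normal with variance $(1+\varrho)/2$, and $V_aV_{a'}\le e^{2b\sigma-b^2}\mathbf 1\{\sigma\le y\}$. Thus
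$$\mathbb EV_aV_{a'}\le C\int_{-\infty}^y\exp\Big(2bx-b^2-\frac{x^2}{1+\varrho}\Big)dx .$$
The exponent is concave, and its slope at $y$ is at least $2b-8y/5\ge c/3$. Also $1/(1+\varrho)\ge\frac12+\frac14(1-\varrho)$. Hence
$$\mathbb EV_aV_{a'}\le\frac Cc\exp\Big(\frac{y^2}2-(y-b)^2-\frac{c^2(1-\varrho)}4\Big)\le CJe^{-c^2(1-\varrho)/4},$$
where the last step uses $\varphi(y-b)\asymp1/c$.

Next, $\varrho\le(1+1/N)\exp\{-|j-j'|/(2c^2)-|\xi-\xi'|^2/2\}$. In the present range this implies
$$c^2(1-\varrho)\ge\big(|j-j'|+c^2|\xi-\xi'|^2\big)/6-1.$$
Since the directions are $1/c$-separated, these terms sum to at most $CJ$.

*Case 2: $c^{-2}<\varrho<1/4$.* Here $|j-j'|\le Cc^2\log c$, so there are at most $Cc^{d+1}\log c$ terms. By (E.1) each is at most $e^{c^2/4}$, so their sum is at most $J$.

*Case 3: $\varrho\le c^{-2}$.* By (E.1) each term is at most $3$.

Lemma 5 now bounds the probability from below by $c^{-4}|\mathcal A|/(CJ+3|\mathcal A|)$. As $c^{-4}|\mathcal A|/J\asymp lf(c)$, the claim follows. ∎

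### Proof of Theorem 3

**(a)** Fix $\eta\in(0,1)$, and suppose that $Q_n\le r:=(2-2\eta)\log\log N$ throughout $[N,N^2]$. Take $b^2=(2-\eta)\log\log N$ and $y=b+x$, where $\bar\Phi(x)=\eta/4$. Then $q\ge\eta/5$ for large $N$.

Use a single direction and the times $N\lceil b^4\rceil^j\le N^2$, $j\ge0$, so that $|\mathcal A|\asymp\log N/\log b$. Distinct times have $\varrho\le b^{-2}$, so by (E.1) the off-diagonal terms are at most $e$. Each diagonal term is at most
$$e^{by-b^2/2}=(\log N)^{1-\eta/2+o(1)}=o(|\mathcal A|).$$
Lemma 5 gives $\mathrm{Err}_N(\delta,\mu_0)\ge q^2/3\ge\eta^2/75$, which is impossible for large $N$. Since $R_n\ge Q_n$, this proves (a).

**(b)** Necessity follows from (a) and monotonicity.

For sufficiency, take the switch criterion with $\pi_i\propto1/((i+2)\log^2(i+2))$, so that $\Psi(c_n)\sim2\log\log n$. Choose $\epsilon_n\to0$ in $[0,1]$ such that $(1-\epsilon_n)\Psi(c_n)\le r_n-\sqrt{\log\log n}$ for large $n$. Draw a single uniform variable $U$, and select $\mathcal M_1$ whenever $\delta_{{\rm sw},n}=1$ or $U\le\epsilon_n$.

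Almost surely $U>\epsilon_n$ for all large $n$, so this criterion is strongly consistent. Its normalized risk is at most $(1-\epsilon_n)\Psi(c_n)+O(1)$, which is at most $r_n$ for large $n$.

**(c)** Fix $x>0$, and put $c=c_N-x/c_N$ and $l=\lfloor\log_2N\rfloor$. If $Q_n\le\Psi(c)$ throughout $[N,N^2]$, then for large $N$ Lemma 6 gives
$$\mathrm{Err}_N(\delta,\mu_0)\ge C^{-1}e^{x}(\log N)^{1-\kappa},$$
with $C$ independent of $x$. For a sufficiently large fixed $x$ this contradicts the hypothesis. Finally, $\Psi(c)=\Psi(c_n)+O(1)$ uniformly over $n\in[N,N^2]$. ∎

### Proof of Theorem 4

Each of the three statements forces $z_n\to\infty$; for (ii) and (iii) this follows from Theorem 3(a). So $a_i=f(z_{2^i})$ is eventually nonincreasing, and (i) is equivalent to $\sum_ia_i<\infty$.

**(i) implies (ii) and (iii).** By Cauchy condensation there are positive $\gamma_l\to\infty$ with $\sum_l\gamma_l2^la_{2^l}<\infty$. Define
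$$\pi_i\propto\sum_{l\ge0}\gamma_l\,a_{2^l}\min\{1,\,4^l/(i+1)^2\}.$$
The right-hand side is summable and nonincreasing in $i$, and $\pi_{2i}\ge\pi_i/4$. So $\pi$ is a regular prior. Keeping only the term with $2^l\le i<2^{l+1}$ shows that $\pi_i/a_i\to\infty$.

It follows that $f(c_n)/f(z_n)\to\infty$. Hence $z_n^2-c_n^2\to\infty$, and so $\Psi(z_n)-\Psi(c_n)\to\infty$. By Theorems 1 and 5, both $\delta_{\rm sw}$ and $\delta_{\rm rob}$ achieve $(\Psi(z_n))$.

**(iii) implies (i).** Theorem 1 gives $z_n^2\ge c_n^2-O(1)$. Thus $a_i\le Cf(c_{2^i})\le C\pi_i$ for large $i$.

**(ii) implies (i).** Let $A_k$ be the event that $\delta_n=1$ for some $n\in[2^k,2^{k+1})$. We first show that $\sum_k\mathbb P(A_k)<\infty$.

If $F$ is a square-integrable symmetric function of $X^n$ and $t\le n$, then
$$\operatorname{Var}\mathbb E[F\mid X^t]\le(t/n)\operatorname{Var}F.\tag{E.2}$$
This is a standard consequence of the Hoeffding decomposition (Efron and Stein, 1981). Its orthogonal components of order $j$ all have the same variance, and conditioning on $X^t$ retains a fraction $\binom tj/\binom nj\le t/n$ of them.

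By order-independence, $\mathbb P(A_k\mid X^{2^k})$ is a symmetric function of $X^{2^k}$. For $j<k$, the event $A_j$ depends only on $X^{2^{j+1}}$. Hence (E.2) and the Cauchy–Schwarz inequality give
$$|\operatorname{Cov}(\mathbf 1_{A_j},\mathbf 1_{A_k})|\le2^{(j+1-k)/2}\sqrt{\mathbb P(A_j)\mathbb P(A_k)}.$$
The variance of each partial sum of the $\mathbf 1_{A_k}$ is therefore at most a constant times its mean. If $\sum_k\mathbb P(A_k)$ diverged, Chebyshev's inequality would show that almost surely infinitely many $A_k$ occur. This contradicts strong consistency.

Now put $N=2^k$ and $c=z_{2N}$, so that $Q_n\le\Psi(c)$ on $[N,2N)$ for large $k$. If $c^2\le4\log\log N$, Lemma 6 with $l=1$ gives $a_{k+1}\le C\,\mathbb P(A_k)$. Otherwise $a_{k+1}\le k^{-3/2}$ for large $k$. Hence $\sum_ka_k<\infty$. ∎
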